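\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill~\rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title{Sparse Long Blocks and the Differentiability of the Mean LCS-Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take two independent uniform iid strings of length $n$ and overwrite $\ell$
consecutive letters of one of them with a constant block. Amsalu, Houdr\'e and
Matzinger showed that a longest common subsequence (LCS) uses almost all of the
block when the alphabet has two letters, and almost none of it otherwise. They
needed $\ell$ of order $n^\beta$ with $1/2<\beta<1$, and an unproved
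differentiability hypothesis on the mean LCS-function.

We prove that hypothesis: for every alphabet size, the mean LCS-function is
continuously differentiable on its whole open domain. We then obtain the
dichotomy unconditionally, for all $0<\beta<1$ and every position of the block,
together with the exact first-order loss of score. At a random position, the same
holds whenever $\log n\ll\ell\ll n$.
\end{abstract}

\section{Introduction}
For finite strings $x$ and $y$, let $L(x;y)$ be the length of their longest common
subsequences (LCS). A common subsequence is described by an {\it alignment}, which
pairs equal letters of $x$ and $y$ in increasing order. The remaining letters are
{\it aligned with gaps}, and an alignment with $L(x;y)$ pairs is {\it optimal}. We
write $|x|$ for the length of $x$, and call $x_{(a,b]}=x_{a+1}\ldots x_b$ a
{\it factor} of $x$. Real indices are rounded down.

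Throughout, ``iid'' means iid and uniform on $\{1,\ldots,k\}$, with $k\ge2$ fixed.
Let $\mu(m,n)$ be the expected LCS length of two independent iid strings of
lengths $m$ and $n$. By super-additivity, as in Chv\'atal and Sankoff \cite{CS},
the limit
$$g(x,y):=\lim_{n\to\infty}\frac{\mu(nx,ny)}{n},\qquad x,y\ge0,$$
exists and is concave. The {\it mean LCS-function} is $\gamma_k(p):=g(1-p,1+p)$,
$p\in(-1,1)$, and $\gamma_k^*:=\gamma_k(0)$. Lueker \cite{Lu} proved that
$0.788\le\gamma_2^*\le0.827$, and Kiwi and Soto \cite{KS} that
$\gamma_3^*\ge0.671$; see \cite{He} for later lower bounds. Erasing all but three
letters of the alphabet gives $k\gamma_k^*\ge3\gamma_3^*$ for $k\ge3$. Hence
\begin{equation}\label{threshold}
k\gamma_k^*<2\ \text{ if } k=2,\qquad k\gamma_k^*>2\ \text{ if } k\ge3.
\end{equation}

Amsalu, Houdr\'e and Matzinger \cite{AHM} placed a constant block of length
$d^\beta$, $1/2<\beta<1$, in the middle of one of two iid strings of length $2d$.
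They showed that it is mainly aligned with letters if $k=2$ and with gaps if
$k\ge3$, and they bounded the loss of score from below. Their theorems assume that
$\gamma_k$ is differentiable at its largest maximizer. (They indicate that a bound
on a one-sided derivative, which can be tested by simulation, would also do.) The
same hypothesis underlies their theorem \cite{AHM2} on the linear order of the
variance for strings with many long blocks, where lengths below $\sqrt d$ are left
open.

We prove that $\gamma_k$ is differentiable everywhere, so the hypothesis can be
dropped from both papers. We also remove the restriction $\beta>1/2$, give
matching upper and lower bounds on the loss, and improve the probability
estimates.

Differentiability of the shape function was recently established for planar first
passage percolation with Gamma weights by OpenAI \cite{OAI}. The proof was adapted
to last passage percolation with general iid weights by Janjigian, Rassoul-Agha
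and Sepp\"al\"ainen \cite{JRS}. From \cite{OAI} we take the idea of playing the two
extreme tangents at a corner against each other and concluding by a count of
paths. Those proofs use the independence of disjoint strips and a change of
measure inside one strip. Neither is available for the LCS, where a letter affects
a whole row or column. Dependence of this kind can really produce corners: Bukh
and Cox \cite{BC} showed that the mean curve of a periodic string against an iid
one is piecewise linear. Periodic strings will in fact be our tool for excluding
corners.

Section~\ref{ideas} describes the ideas of the proofs, and Section~\ref{statements}
states the results. Section~\ref{natural} discusses naturally occurring blocks,
for which our results are incomplete. The proofs are in Section~\ref{proofs}.

\section{Main Ideas}\label{ideas}
This section is informal and is not used in the proofs.

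\paragraph{I) A corner makes optimal alignments predictable.}
Cut the first string into slabs of mean length $\tau$, and cut the second one
accordingly along an optimal alignment. Lengthening or shortening every slab by
$R$ letters gives again an essentially iid string. So if $\partial_xg$ jumps by
$J$, the score of a slab, as a function of its length, has on average a second
difference of size at least $JR$. If $J$ is the largest jump, the second difference
cannot be much larger than this. Thus the alignment ends each slab at a sharp peak
of the score, on almost every scale $R$. Only $\tau^{o(1)}$ places in the second
string have this property. The alignment therefore has too little choice to seek
out events of probability $\tau^{-c}$.

\paragraph{II) Periodic strings force it to seek out rare events.}
We let the slabs start at natural occurrences of a periodic string of length about
$\log_k\tau$. The mean curve of that string has only small corners. Hence
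lengthening or shortening the slab just after it gives a second difference below
$JR$, unless the facing piece of the second string is atypical. Being atypical has
probability $\tau^{-c}$, which contradicts Part~I.

\paragraph{III) From differentiability to long blocks.}
A letter of the second string is worth $\gamma_k^*/2$ when offered to the iid part
of the first string, and $1/k$ when offered to the block. As observed in
\cite{AHM}, the dichotomy then comes from \eqref{threshold}. Concentration alone
justifies the value $\gamma_k^*/2$ only for pieces longer than $\sqrt n$.
Differentiability at {\it every} point allows us to carry this value from a scale
$T$ down to a scale $T^{1-\sigma}$, and to iterate.

\section{Statements of Results}\label{statements}

\begin{theorem}\label{thmdiff}
For every $k\ge2$, the function $g$ is continuously differentiable on
$(0,\infty)^2$. In particular, $\gamma_k$ is continuously differentiable on
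$(-1,1)$.
\end{theorem}

Let $X^*$ be an iid string of length $n$, and let $Y=Y_1Y_2\ldots$ be an
independent iid sequence. For $0\le i\le n-\ell$, let $X$ be obtained from $X^*$
by writing the letter $1$ at the places $i+1,\ldots,i+\ell$. We call $i$ the
{\it position} of the block.

\medskip\noindent
{\bf Let $M$ be the number of exceptional letters of the block.} More precisely,
$M$ is the maximum, over all optimal alignments of $X$ and $Y_{(0,n]}$, of the
number of letters of the block which are aligned with gaps if $k=2$, and with
letters if $k\ge3$.

\medskip\noindent
{\bf Let $\Lambda$ be the loss caused by the block}, that is,
$\Lambda:=L(X^*;Y_{(0,n]})-L(X;Y_{(0,n]})$. Set
$$c_2:=\frac{3\gamma_2^*}{2}-1,\qquad c_k:=\frac{\gamma_k^*}{2}\quad(k\ge3).$$

\begin{theorem}\label{thmfixed}
Let $0<\alpha'<\alpha<1$ and $\ep>0$, and let $\ell=\ell(n)$ satisfy
$n^\alpha\le\ell=o(n)$. Then, for all large $n$ and every position,
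$$\P\left(M<n^\alpha\ \text{ and }\ |\Lambda-c_k\ell|\le\ep\ell\right)
\ge1-e^{-n^{\alpha'}}.$$
\end{theorem}

Theorems 3.1 and 3.2 of \cite{AHM} are conditional and concern the central
position. They require $\alpha>1/2$, bound $\Lambda$ from below only, and have the
smaller exponent $2\alpha-1$ where we allow any $\alpha'<\alpha$.

At a typical position, much shorter blocks can be handled.

\begin{theorem}\label{thmrandom}
Let $\ell=o(n)$, and let the position be uniform on $\{0,\ldots,n-\ell\}$ and
independent of the strings.
\begin{itemize}
\item[(a)] If $\ell/\log n\to\infty$, then $M/\ell\to0$ and $\Lambda/\ell\to c_k$
in probability.
\item[(b)] If merely $\ell\to\infty$, then $\P(\Lambda>(c_k+\ep)\ell)\to0$ for
every $\ep>0$.
\end{itemize}
\end{theorem}

\section{Natural Blocks and the Nature of Alignments}\label{natural}
The longest constant block of an iid string has length about $\log_kn$. So
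Theorem~\ref{thmrandom}(a) covers every sublinear length of larger order than the
lengths which occur naturally. The simulations of \cite{AHM} suggest that its
conclusion holds whenever $\ell\to\infty$. We do not prove this: for
$\ell=O(\log n)$ we only have the upper bound (b). The difficulty is that $Y$ then
contains factors of length $\ell$ which are unusually rich in the letter of the
block, and an optimal alignment might make a detour to reach one.

The missing lower bound would have a strong consequence. Suppose that, for one
fixed $\ell$, the average of $\E\Lambda$ over the positions stays above a positive
constant. Let $Z$ count the occurrences of $1^\ell$ in $X^*$. Then
$$\mathop{\rm Cov}\left(L(X^*;Y_{(0,n]}),Z\right)=-k^{-\ell}\sum_{i}\E\Lambda,
\qquad \mathop{\rm Var}Z\le2\ell n.$$
By the Cauchy--Schwarz inequality, the variance of the LCS length of two uniform
iid strings would be at least linear in $n$. This is Waterman's conjecture
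\cite{Wa}, which to our knowledge is open.

\section{The Proofs}\label{proofs}

\subsection{Preliminaries}
Inserting, deleting or changing one letter changes $L$ by at most one, and
\begin{equation}\label{split}
L(xx';u)=\max_{0\le j\le|u|}\left\{L(x;u_{(0,j]})+L(x';u_{(j,|u|]})\right\}.
\end{equation}
We use the bounded differences inequality \cite{McD}. If a function $f$ of $m$
independent letters changes by at most one when a letter is changed, then
$\E e^{t(f-\E f)}\le e^{mt^2/8}$ for real $t$, and so
$\P(|f-\E f|>t)\le2e^{-2t^2/m}$ for $t>0$.

The function $g$ is concave, symmetric, homogeneous of degree one, and
non-decreasing and $1$-Lipschitz in each variable. Moreover $\mu\le g$. Embedding
one string greedily in the other shows that $g(x,y)=x$ for $y\ge kx$, and so
$g(x,y)=y$ for $0\le y\le x/k$. We set $g(x,y):=y$ for $y<0$, and
$$\eta(\theta):=\max_y\{g(1,y)-\theta y\},\qquad0\le\theta\le1.$$
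The maximum is attained in $[1/k,k]$. Hence $\eta$ is convex, has slopes in
$[-k,-1/k]$, and decreases from $1$ to $0$. By duality,
\begin{equation}\label{dual}
g(x,y)=\min_{0\le\theta\le1}\{\eta(\theta)x+\theta y\},\qquad x>0,\ y\in\mathbb R.
\end{equation}

The first lemma is not new. It combines the Monge property of LCS scores (see
\cite{Ti}) with a rate of convergence going back to Alexander \cite{Al}.

\begin{lemma}\label{conc}
The function $\mu$ is concave in each variable. There are $c,C>0$, depending only
on $k$, such that for an iid string $V$ of length $m\ge1$ independent of $Y$, all
$n\ge0$ and all $t\ge C\sqrt{m\log 2m}$,
$$\P\left(|L(V;Y_{(0,n]})-g(m,n)|>t\right)\le2e^{-ct^2/m}.$$
\end{lemma}
\begin{proof}
View alignments as lattice paths with horizontal, vertical and diagonal steps. A
path from $(0,0)$ to $(m,n+1)$ and a path from $(0,1)$ to $(m,n)$ share a vertex.
Exchanging their tails gives
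$$L(V;Y_{(0,n+1]})+L(V;Y_{(1,n]})\le L(V;Y_{(0,n]})+L(V;Y_{(1,n+1]}).$$
Taking expectations proves the concavity.

Cut an iid string of length $Bm$ into $B$ equal pieces. By \eqref{split}, its LCS
length with $Y_{(0,Bn]}$ is a maximum of at most $(e(n+1))^B$ sums. By concavity,
each sum has mean at most $B\mu(m,n)$. The exponential moment bound therefore gives
$$\mu(Bm,Bn)\le B\mu(m,n)+B\sqrt{(m+n)\log(e(n+1))/2}.$$
Letting $B\to\infty$, we get $0\le g(m,n)-\mu(m,n)=O(\sqrt{m\log2m})$ for
$n\le km$. For such $n$ the claim follows from bounded differences. For $n>km$ we
have $g(m,n)=g(m,km)=m$ and $L(V;Y_{(0,km]})\le L(V;Y_{(0,n]})\le m$.
\end{proof}

Call a string $x$ {\it $t$-regular on $u$} if $|L(x;u')-g(|x|,|u'|)|\le t$ for every
factor $u'$ of $u$. Lemma~\ref{conc} and a union bound over the factors control
the probability that this fails.

\begin{lemma}\label{cut}
Let $x_1$ and $x_2$ be $t$-regular on $u$, let $x$ be any string, and let
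$0\le j\le|u|$. Let $j'$ attain the maximum in \eqref{split} for
$L(xx_1;u_{(0,j]})$. If $0\le j+y\le|u|$, then
$$L(xx_2;u_{(0,j+y]})-L(xx_1;u_{(0,j]})\ge g(|x_2|,j-j'+y)-g(|x_1|,j-j')-2t.$$\end{lemma}
\begin{proof}
If $j+y\ge j'$, split $u_{(0,j+y]}$ at $j'$. Otherwise, use
$L(xx_2;u_{(0,j+y]})\ge L(x;u_{(0,j']})+(j+y-j')$.
\end{proof}

The next lemma is a form of the union bound over cuttings used by Houdr\'e and
Matzinger \cite{HM}. Let $S_1,\ldots,S_B$ be independent, identically distributed
random objects, independent of $Y$. Let $U_1\ldots U_B$ be a cutting of a prefix of
$Y$ into consecutive pieces, which may depend on everything. Let $Q$ be the law of
$(S,U):=(S_b,U_b)$ for an independent uniform index $b$. Define a measure on pairs by
$$\nu(\mathcal E):=\sum_{j\ge0}\P\left((S_1,Y_{(0,j]})\in\mathcal E\right).$$
For $\tau\ge1$, the function $W_0(S,u):=e^{-|u|/\tau}/(2\tau)$ satisfies $W_0\le1$
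and $\int W_0\,d\nu\le1$.

\begin{lemma}\label{count}
For every bounded $W>0$, we have $\E_Q\log W\le\log\int W\,d\nu$. In particular, if
$\E_Q|U|\le k\tau$ and $\nu(\mathcal E)\le e^{-a}$ with $a>0$, then
$Q(\mathcal E)\le(k+\log4\tau)/a$.
\end{lemma}
\begin{proof}
Bound $\prod_bW(S_b,U_b)$ by the sum of the same product over all deterministic
choices of the $B$ lengths. For each choice, the $B$ factors are independent. So the
sum has expectation $(\int W\,d\nu)^B$, and Jensen's inequality gives the first
claim. For the second, take $W=W_0+e^a\one_{\mathcal E}$ and note that
$\log W\ge\log W_0+a\one_{\mathcal E}$.
\end{proof}

\subsection{Periodic Strings}
Let $w=(12\ldots k)^{n_0}1$, of length $P=kn_0+1$. The numbers of ones and of twos
in $w$ are coprime, so $w$ is not a power of a shorter string. Therefore $w$ occurs
in $w^\infty=www\ldots$ only at shifts which are multiples of $P$. Let
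$$h(x,y):=\lim_{n\to\infty}\frac1nL\left(w^\infty_{(0,nx]};Y_{(0,ny]}\right),
\qquad\zeta(\theta):=\max_{y\ge0}\{h(1,y)-\theta y\}.$$
By super-additivity and bounded differences, the limit is deterministic and holds
locally uniformly, both almost surely and for the expectations. It is concave and
homogeneous. Again $h(x,y)=x$ for $y\ge kx$. Also $h(x,y)=y$ for $x\ge(k+1)y$,
because any $k+1$ consecutive letters of $w^\infty$ include the whole alphabet.
Thus $\zeta$ is convex on $[0,1]$ and decreases from $1$ to $0$, with slopes at
most $-1/(k+1)$.

Bukh and Cox \cite{BC} proved that $h$ is piecewise linear. We need to know that
many slopes actually occur.

\begin{lemma}\label{periodic}
The function $\zeta$ is not affine on any interval of length greater than
$(k+1)/P$.
\end{lemma}
\begin{proof}
Fix an integer $0<m<P$, and let $\xi=m/P$. We claim that $x\mapsto h(x,1)-\xi x$
has two distinct maximizers $x_1,x_2$.

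Represent an alignment of a prefix $w^\infty_{(0,x]}$ with $Y_{(0,n]}$ by a lattice
path. Let a skipped letter of $w^\infty$ cost $\xi$, and a skipped letter of $Y$
cost $1-\xi$. The number of aligned pairs minus $\xi x$ equals $(1-\xi)n$ minus the
cost. So the cheapest paths, with $x$ left free, end at maximizers of
$L(w^\infty_{(0,x]};Y_{(0,n]})-\xi x$. The {\it phase} at a point of a path is the
number of letters of $w^\infty$ read so far, modulo $P$.

Fix a cheapest path, and let $m_0=2P^2$. A factor $w^{m_0}$ of $Y$ can be crossed
from any phase to any other at a cost less than $2P$. Each skip costs at least
$1/P$, so our path makes fewer than $m_0$ skips there. It thus crosses some copy of
$w$ without a skip, and it has phase $0$ at both ends of that copy.

Now let $w'=w_{(0,m]}$, and consider an occurrence of $w^{m_0}w'w^{m_0}$ in
$Y_{(0,n]}$. Inside it, the path crosses a factor $w^aw'w^b$ from phase $0$ to
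phase $0$. Comparing lengths modulo $P$, this portion skips at least $m$ letters of
$Y$ or at least $P-m$ letters of $w^\infty$. So it costs at least
$m(1-\xi)=(P-m)\xi$. This cost is attained in two ways. One may skip $w'$, reading
$(a+b)P$ letters of $w^\infty$. Or one may align all of $w'$, reading $(a+b+1)P$
letters. Either portion can be substituted into the path.

Almost surely, the number of disjoint occurrences of $w^{m_0}w'w^{m_0}$ in
$Y_{(0,n]}$ grows linearly. Hence there are two maximizers whose distance is at
least a constant times $n$. All maximizers lie in $[0,n/\xi]$. Dividing by $n$ and
passing to a subsequence proves the claim.

Let $\theta\in(0,1)$ be the maximal value of $h(x,1)-\xi x$. Then $x_1,x_2>0$, and
$h(1,y)\le\xi+\theta y$ with equality at $y=1/x_1$ and $y=1/x_2$. So
$\zeta(\theta)=m/P$, and $\zeta$ is not differentiable at $\theta$. Finally, $\zeta$
decreases by more than $1/P$ over any interval of length greater than $(k+1)/P$.
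Such an interval therefore has one of these points $\theta$ in its interior.
\end{proof}

\subsection{Proof of the Differentiability}
Call {\it face} a maximal closed interval $[\theta',\theta'']$, possibly a point, on
which $\eta$ is affine. Its {\it drop} is $\eta(\theta')-\eta(\theta'')$. A corner
of $g(1,\cdot)$ gives a face with positive drop. Throughout this subsection we
assume that such a face exists, and we derive a contradiction.

The drops add up to at most one. So there is a largest drop $J\in(0,1]$, and there
is $\ep_0>0$ such that no drop lies in $[J-\ep_0,J)$. A face with drop $J$ has
length at least $J/k$. Fix $w$ with $(k+1)/P<J/k$.

For a convex function $f$, put
$d_f(\theta_1,\theta_2):=f(\theta_1)+f(\theta_2)-2f((\theta_1+\theta_2)/2)$. This is
non-negative, and it vanishes exactly when $f$ is affine between $\theta_1$ and
$\theta_2$. For $t\ge1$ and $y\ge0$, let
$$\kappa_t(y):=\max_{0\le y'\le y}\{h(1,y')+g(t,y-y')\}
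=\min_{0\le\theta\le1}\{\zeta(\theta)+t\eta(\theta)+\theta y\},$$
where the equality is concave duality.

\begin{lemma}\label{kappa}
There are an integer $K\ge2$ and $a_0\in(0,J]$ such that, for all $y\ge0$,
$$2\kappa_K(y)-\kappa_{K+1}(y)-\kappa_{K-1}(y)\le J-a_0.$$
\end{lemma}
\begin{proof}
Let $\theta_1,\theta_2$ be minimizers for $\kappa_{K+1}(y)$ and $\kappa_{K-1}(y)$.
Using their midpoint for $\kappa_K(y)$ bounds the left side by
$$\Psi_K(\theta_1,\theta_2):=|\eta(\theta_1)-\eta(\theta_2)|
-Kd_\eta(\theta_1,\theta_2)-d_\zeta(\theta_1,\theta_2).$$
The compact sets $\{\Psi_K\ge J\}$ decrease with $K$. A point common to all of them
has $d_\eta=0$. By the maximality of $J$, it consists of the ends of a face with
drop $J$, and it has $d_\zeta=0$. Lemma~\ref{periodic} excludes this. Hence
$\max\Psi_K<J$ for large $K$.
\end{proof}

\paragraph{Slabs.}
Let $\lambda$ be a large integer. In this subsection, asymptotic notation refers to
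$\lambda\to\infty$. Put
$$z:=w^\infty_{(0,\lambda]},\qquad q:=k^{-\lambda},\qquad\tau:=\lambda/q.$$
A {\it slab} is a family $S=(N,C_0,C_1,\ldots)$ of independent variables. Here
$\P(N=m)=q(1-q)^m$ for $m\ge0$, and each {\it cell} $C_i$ is uniform among the
strings of length $\lambda$ other than $z$. A concatenation of at most $1/(2q)$
cells has a law with density at most $2$ with respect to that of an iid string.

Let $V_m:=zC_1\ldots C_m$ for $m\ge0$, and let $V_m$ be empty for $m<0$. Then
$\E|V_N|=\tau$. An infinite concatenation of independent copies of $V_N$ is $z$
followed by an iid sequence. Let also
$$V':=zC_0C_1\ldots C_N,\qquad V'':=zC_2\ldots C_N,$$
where $V''$ is empty if $N=0$. These strings have the laws of $V_{N+1}$ and
$V_{N-1}$. Define second differences at the end and at the beginning of the slab by
\begin{align*}
\Delta_r(S,u)&:=2L(V_N;u)-L(V_{N+r};u)-L(V_{N-r};u),\\
\Delta_*(S,u)&:=2L(V_N;u)-L(V';u)-L(V'';u).
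\end{align*}
We always have $\Delta_r\le r\lambda$ and $\Delta_*\le\lambda$.

Let $-v$ be the slope of $\eta$ on some face with drop $J$. Take $B$ independent
slabs, independent of $Y$, and concatenate their strings $V_N$. By \eqref{split},
we can cut $Y_{(0,Bv\tau]}$ into pieces $U_1,\ldots,U_B$ so that the $B$ scores add
up to the LCS length of the concatenation and $Y_{(0,Bv\tau]}$. Let $Q$ and $\nu$ be
as in Lemma~\ref{count}. Under $Q$, the first coordinate is distributed as a slab,
and $\E_Q|U|\le v\tau\le k\tau$.

The next lemma uses that an iid string remains iid when random letters are
inserted, a device employed for the LCS by Bonetto and Matzinger \cite{BM}.

\begin{lemma}\label{insert}
If $B$ is large enough, depending on $\lambda$, then for $1\le r\le1/(2q)$,
$$\E_Q\Delta_r\ge(J-4rq)\,r\lambda,\qquad\E_Q\Delta_*\ge(J-4q)\lambda.$$
\end{lemma}
\begin{proof}
Let $B\to\infty$. By the choice of the cutting and the law of large numbers for
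the total length, $\E_QL(V_N;U)\to g(\tau,v\tau)$.

Suppose that in each slab $V_N$ is replaced by another string. The sum of the $B$
new scores is at most the LCS length of the new concatenation and $Y_{(0,Bv\tau]}$.
The expectation of the latter depends only on the law of the replacement.

Given $N\ge r$, the variable $N-r$ has the law of $N$. So the non-empty strings
among $B$ independent copies of $V_{N-r}$ are about $B(1-q)^r$ independent copies
of $V_N$. This gives
$$\limsup\E_QL(V_{N-r};U)\le g(\tau-x_-,v\tau),\qquad x_-:=\tau\left(1-(1-q)^r\right).$$
Similarly, $B$ independent copies of $V_{N+r}$ can be realized as the first $B$
strings with $N\ge r$ in a sequence of independent copies of $V_N$. They form a
subsequence of the concatenation of about $B(1-q)^{-r}$ such copies. Therefore
$$\limsup\E_QL(V_{N+r};U)\le g(\tau+x_+,v\tau),\qquad x_+:=\tau\left((1-q)^{-r}-1\right).$$

Let $[\theta',\theta'']$ be the face which defines $v$. Both of its ends attain the
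minimum in \eqref{dual} at $(\tau,v\tau)$. Since $x_-\ge r\lambda(1-rq)$ and
$x_+\le r\lambda(1+2rq)$, we get
$$\liminf\E_Q\Delta_r\ge\eta(\theta')x_--\eta(\theta'')x_+\ge(J-3rq)\,r\lambda.$$
The same proof, with $r=1$, applies to $\Delta_*$.
\end{proof}

From now on, $B$ is chosen as in Lemma~\ref{insert}. Put
$$H_{K-1}:=zC_2\ldots C_K,\qquad H_K:=zC_1\ldots C_K,\qquad H_{K+1}:=zC_0\ldots C_K.$$

\noindent
{\bf Let $\mathcal A$ be the set of pairs $(S,u)$ with an atypical beginning.} This
means that, for some prefix $u'$ of $u$ and some $t\in\{K-1,K,K+1\}$,
$$\left|L(H_t;u')-\lambda\kappa_t(|u'|/\lambda)\right|>a_0\lambda/8.$$

\begin{lemma}\label{head}
There is $a_1>0$ such that, for large $\lambda$,
$$\P\left((S_1,Y_{(0,j]})\in\mathcal A\text{ for some }j\right)\le e^{-a_1\lambda},
\qquad Q(\mathcal A)\ge a_0/3.$$
\end{lemma}
\begin{proof}
We have $\kappa_t(y)=t+1=|H_t|/\lambda$ for $y\ge k(K+2)$. By monotonicity, it is
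therefore enough to consider prefixes of length at most $k(K+2)\lambda$. By
\eqref{split}, $L(H_t;u')$ is a maximum of sums of a score of $z$ and a score of
$t$ cells. Altogether $O(\lambda^2)$ scores are involved. If the cells were iid
strings, the means of these scores would be given by $h$ and $g$ up to a uniform
error $o(\lambda)$. Bounded differences and the density bound for cells now give
the first claim.

If $N\ge K$, then $V''$, $V_N$ and $V'$ are $H_{K-1}$, $H_K$ and $H_{K+1}$ followed
by one and the same string. Splitting $u$ optimally after $H_K$, we find a prefix
$u'$ with
$$\Delta_*\le2L(H_K;u')-L(H_{K+1};u')-L(H_{K-1};u').$$
Outside $\mathcal A$, this is at most $(J-a_0/2)\lambda$ by Lemma~\ref{kappa}.
Since $\Delta_*\le\lambda$ and $Q(N<K)\le Kq$, Lemma~\ref{insert} yields
$J-4q\le J-a_0/2+Q(\mathcal A)+Kq$.
\end{proof}

It remains to show that the two bounds of Lemma~\ref{head} are incompatible. Let
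$\rho:=J/(2k)$. Choose, in this order and independently of $\lambda$, a number
$\delta>0$, an integer $A$ and a number $\ep>0$ such that
\begin{equation}\label{constants}
\delta<\min\left\{\frac14,\frac{a_0a_1}{18\log k}\right\},\quad A\ge2^{1/\delta},
\quad3\ep<\min\left\{\ep_0,\frac J2\right\},\quad\frac{6k\ep}{J}\le\frac\rho A.
\end{equation}
A {\it scale} is a power of $A$ lying in $[\tau^\delta,\tau^{1-\delta}]$. For large
$\lambda$, the number $n_*$ of scales satisfies $1\le n_*\le\log_A\tau$.

\medskip\noindent
{\bf Let $\mathcal G$ be the set of good pairs $(S,u)$.} These are the pairs for
which $|u|\le\tau^{1+\delta}$, $N\ge\lambda\tau^{1-\delta}$, and the string
$C_{N-\lambda r+1}\ldots C_m$ is $r$-regular on $u$ for every scale $r$ and every
$m\in\{N-r,N,N+r\}$.

\begin{lemma}\label{good}
$Q(\mathcal G)\to1$.
\end{lemma}
\begin{proof}
The first two conditions fail with probabilities at most $k\tau^{-\delta}$ and
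$\lambda^2\tau^{-\delta}$. Let $\mathcal E$ be the set where they hold and the third
fails. The strings concerned have length at most $2\lambda^2r$ and fewer than
$1/(2q)$ cells. By Lemma~\ref{conc},
$$\nu(\mathcal E)\le\tau^{O(1)}\exp\left(-c\tau^\delta/(2\lambda^2)\right)
\le e^{-\lambda^2}.$$
Lemma~\ref{count} then gives $Q(\mathcal E)=O(1/\lambda)$.
\end{proof}

Call $(S,u)$ an {\it $r$-peak} if $\Delta_r(S,u)\ge(J-\ep)r\lambda$. The next lemma
is deterministic.

\begin{lemma}\label{peaks}
Let $(S,u)$ be good, let $r$ be a scale, and let $R:=r\lambda$. The following hold
uniformly, for large $\lambda$.
\begin{itemize}
\item[(a)] $\Delta_r(S,u)\le(J+o(1))R$.
\item[(b)] If two prefixes of $u$ give $r$-peaks and their lengths differ by at
most $\rho R$, then their lengths differ by at most $\rho R/A$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $F(j):=L(V_N;u_{(0,j]})$ and $F_\pm(j):=L(V_{N\pm r};u_{(0,j]})$. Fix $j$. By
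Lemma~\ref{cut}, there is $s=s(j)$ such that, whenever $0\le j+y\le|u|$,
$$F_\pm(j+y)-F(j)\ge g(\lambda R\pm R,s+y)-g(\lambda R,s)-2r.$$
Let $|y|\le R/k$, and let $\theta$ attain the minimum in \eqref{dual} at
$(\lambda R\pm R,s+y)$. Then the right side is at least
$\pm\eta(\theta)R+\theta y-2r$. Moreover, $\theta$ lies in the interval
$$[\theta_1,\theta_2]:=\{\theta:\ \eta(\theta)\lambda R+\theta s\le g(\lambda R,s)+4R\}.$$
Applying \eqref{dual} at the midpoint gives $d_\eta(\theta_1,\theta_2)\le8/\lambda$.
By compactness, $[\theta_1,\theta_2]$ is contained in an $o(1)$-neighborhood of a
face $[\theta',\theta'']$, which depends on $j$ but not on $y$. The slopes of
$\eta$ are at most $-1/k$. So $\eta(\theta)R+\theta y$ is non-increasing in
$\theta$, and $-\eta(\theta)R+\theta y$ is non-decreasing. We conclude that
\begin{align}
F_+(j+y)&\ge F(j)+\eta(\theta'')R+\theta''y-o(R),\label{plus}\\
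F_-(j+y)&\ge F(j)-\eta(\theta')R+\theta'y-o(R).\label{minus}
\end{align}
Adding these inequalities for $y=0$ proves (a).

Take $\lambda$ so large that the errors in \eqref{plus} and \eqref{minus} are at
most $\ep R$. Suppose that $j$ gives an $r$-peak. Then its face has drop at least
$J-3\ep$, and hence exactly $J$. Combining the peak inequality with \eqref{minus}
and with \eqref{plus} at $y=0$ gives, respectively,
\begin{equation}\label{tight}
F_+(j)\le F(j)+(\eta(\theta'')+2\ep)R,\qquad F_-(j)\le F(j)-(\eta(\theta')-2\ep)R.
\end{equation}

Suppose that $j+y$, with $0\le y\le\rho R$, also gives an $r$-peak, with face
$[\tilde\theta',\tilde\theta'']$. The function $F_+-F$ is $1$-Lipschitz, because
both terms have increments in $\{0,1\}$. By \eqref{plus} and \eqref{tight},
$$|\eta(\theta'')-\eta(\tilde\theta'')|\le\rho+3\ep<J.$$
For two distinct faces with drop $J$, this difference is at least $J$. So the two
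faces coincide.

Now \eqref{plus}, together with \eqref{tight} at $j+y$, gives
$$F(j+y)-F(j)\ge\theta''y-3\ep R.$$
Likewise \eqref{minus} based at $j+y$, together with \eqref{tight} at $j$, gives
$$F(j+y)-F(j)\le\theta'y+3\ep R.$$
Since $\theta''-\theta'\ge J/k$, we get $y\le6k\ep R/J\le\rho R/A$.
\end{proof}

\noindent
{\bf Let $\mathcal C$ be the set of good pairs which are $r$-peaks for all but at
most $\delta n_*$ scales $r$.}

\begin{lemma}\label{sparse}
$Q(\mathcal C)\to1$. Moreover, for large $\lambda$ and every realization of $S$ and
$Y$, at most $\tau^{6\delta}$ integers $j$ satisfy $(S,Y_{(0,j]})\in\mathcal C$.
\end{lemma}
\begin{proof}
Uniformly over the scales, the variable $J-\Delta_r/(r\lambda)$ has mean at most
$o(1)$, by Lemma~\ref{insert}. It is always at least $-1$, and it is at least
$-o(1)$ on $\mathcal G$, by Lemma~\ref{peaks}(a). By Lemma~\ref{good}, its positive
part therefore has mean $o(1)$. So the expected fraction of scales at which $(S,U)$
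is not a peak tends to zero. This proves the first claim.

For the second, fix a set of at most $\delta n_*$ exceptional scales. There are at
most $2^{n_*}\le\tau^\delta$ choices. Consider the $j$ for which $(S,Y_{(0,j]})$ is
good and is a peak at every other scale. For the largest scale $r$, they are
covered by at most $\tau^{2\delta}$ intervals of length $\rho r\lambda$.

Now go down through the scales, passing from intervals of length $\rho r\lambda$ to
intervals of length $\rho r\lambda/A$. At an exceptional scale, the number of
intervals is multiplied by at most $A$. At any other scale it does not increase, by
Lemma~\ref{peaks}(b). We end with at most
$\tau^{2\delta}A^{\delta n_*}\le\tau^{3\delta}$ intervals, each of length at most
$\lambda\tau^\delta$. In total there are at most
$2\lambda\tau^{5\delta}\le\tau^{6\delta}$ integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdiff}]
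By Lemmas~\ref{head} and~\ref{sparse}, $\nu(\mathcal C)\le\tau^{6\delta}$ and
$\nu(\mathcal C\cap\mathcal A)\le\tau^{6\delta}e^{-a_1\lambda}$. Hence
$$W:=W_0+\tau^{-6\delta}\left(\one_{\mathcal C}
+e^{a_1\lambda}\one_{\mathcal C\cap\mathcal A}\right)$$
has $\int W\,d\nu\le3$. Moreover,
$$\log W\ge\one_{\mathcal C^c}\log W_0-6\delta\log\tau
+a_1\lambda\one_{\mathcal C\cap\mathcal A}.$$
Since $\log\tau\sim\lambda\log k$, Lemmas~\ref{count}, \ref{head} and \ref{sparse}
give
\begin{align*}
\log3&\ge-Q(\mathcal C^c)\log2\tau-k-6\delta\log\tau
+a_1\lambda\,Q(\mathcal C\cap\mathcal A)\\
&\ge\left(\frac{a_0a_1}3-6\delta\log k-o(1)\right)\lambda.
\end{align*}
By \eqref{constants}, this is false for large $\lambda$. So the concave function
$g(1,\cdot)$ has no corner, and it is therefore continuously differentiable.
Homogeneity finishes the proof.
\end{proof}

\subsection{Proofs For Long Blocks}
In this subsection, asymptotic notation refers to $n\to\infty$. Let
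$$\theta_0:=\gamma_k^*/2,\qquad\vartheta(y):=\partial_yg(1,y),\qquad
D(y):=\theta_0(1+y)-g(1,y).$$
By Theorem~\ref{thmdiff}, $\vartheta$ is continuous. It equals $1$ for $y\le1/k$
and $0$ for $y\ge k$, so it is uniformly continuous on $\mathbb R$. By
\eqref{dual}, $\partial_xg(1,y)=\eta(\vartheta(y))$. Thus, as $x/T\to0$ and
$y/T\to0$, uniformly in $u\in\mathbb R$,
\begin{equation}\label{taylor}
g(T+x,u+y)-g(T,u)=\eta(\vartheta(u/T))\,x+\vartheta(u/T)\,y+o(|x|+|y|).
\end{equation}
By symmetry, $\vartheta(1)=\eta(\theta_0)=\theta_0$, and so $D\ge0$. A non-negative
function on $\mathbb R$ with a uniformly continuous derivative has a small
derivative wherever it is small. Therefore
\begin{equation}\label{small}
D(y)\to0\quad\text{implies}\quad\vartheta(y)\to\theta_0.
\end{equation}

Write $X=X'1^\ell X''$ and $X^*=X'Z^*X''$. Reversing the strings if necessary, we
assume until the proof of Theorem~\ref{thmrandom}(b) that $i=|X'|\ge(n-\ell)/2$.
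Put
$$F(j):=L(X';Y_{(0,j]}),\quad G(j):=L(X'';Y_{(j,n]}),\quad
L_0:=L(X'X'';Y_{(0,n]}).$$
Then $L_0=\max_{j\le n}(F+G)(j)$. Call $j\le n$ {\it near-optimal} if
$F(j)+G(j)\ge L_0-\ell$.

Fix $\sigma\in(0,1/2)$. Outside an event of probability
$O(n^2e^{-cn^{1-2\sigma}})$, the strings $X'$, $X''$ and $X'X''$ are
$n^{1-\sigma}$-regular on $Y_{(0,n]}$. A near-optimal $j$ then satisfies
$$2\theta_0n-o(n)\le g(i,j)+g(n-\ell-i,n-j)\le2\theta_0n-iD(j/i).$$
By \eqref{small}, uniformly over near-optimal $j$,
\begin{equation}\label{local}
\vartheta(j/i)=\theta_0+o(1),\quad\text{and in particular}\quad j\ge i/k\ge k\ell.
\end{equation}

The following combinatorial lemma treats both kinds of alphabets.

\begin{lemma}\label{combi}
Let $1\le s\le\ell$ be an integer, and let $0<2\ep<|\theta_0-1/k|$. Assume the
following.
\begin{itemize}
\item[(i)] Every near-optimal $j$ satisfies $j\ge k\ell$ and
$$F(j+y)-F(j)\ge\theta_0y-\ep\max(|y|,s),\qquad|y|\le k\ell.$$
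\item[(ii)] Every factor of $Y_{(0,n]}$ of length $s$ contains between $(1/k-\ep)s$
and $(1/k+\ep)s$ ones.
\item[(iii)] For every factor $u$ of $Y_{(0,n]}$, the scores $L(1^\ell;u)$ and
$L(Z^*;u)$ are within $\ep\ell$ of $\min(\ell,|u|/k)$ and $g(\ell,|u|)$,
respectively.
\end{itemize}
Then $M<s$ and $|\Lambda-c_k\ell|\le2(k+1)\ep\ell$.
\end{lemma}
\begin{proof}
Let $Z$ be $1^\ell$ or $Z^*$. An optimal alignment of $X'ZX''$ and $Y_{(0,n]}$ has
score
$$F(j)+L(Z;Y_{(j,j+y]})+G(j+y)$$
for some $j$ and $y\ge0$, where the middle term is the number of aligned letters of
$Z$. This score is at least $L_0$, and $G$ is non-increasing. So $j$ is
near-optimal.

Let $Z=1^\ell$, and suppose that the alignment has at least $s$ exceptional
letters. If $k\ge3$, then $y\ge s$. Move the first cut from $j$ to $j+s$. This
gains at least $(\theta_0-\ep)s$ and loses at most $(1/k+\ep)s$. If $k=2$, move it
to $j-s$. This loses at most $(\theta_0+\ep)s$. It gains at least $(1/2-\ep)s$,
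since $s$ letters of the block were unused. By \eqref{threshold}, the score
increases in both cases, which is impossible. So $M<s$.

Let $f(y)$ be $\min(\ell,y/k)$ or $g(\ell,y)$, according to $Z$. It is constant for
$y\ge k\ell$. With $y':=\min(y,k\ell)$, (i) gives
$$L_0\ge F(j+y')+G(j+y)\ge F(j)+G(j+y)+\theta_0y'-k\ep\ell.$$
Together with (iii), this proves the upper bound in
$$\left|L(X'ZX'';Y_{(0,n]})-L_0-\max_{0\le y\le k\ell}\{f(y)-\theta_0y\}\right|
\le(k+1)\ep\ell.$$
For the lower bound, take a maximizer $j_0$ of $F+G$, align $Z$ with
$Y_{(j_0-y,j_0]}$, and use (i) and (iii) again. The maximum equals $\theta_0\ell$
for $Z^*$, and $\max(1-k\theta_0,0)\,\ell$ for $1^\ell$. The difference of these
two values is $c_k\ell$.
\end{proof}

By bounded differences and Lemma~\ref{conc}, for fixed $\ep$ and large $s$,
conditions (ii) and (iii) fail with probability $O(n^2e^{-c's})$, where
$c'=c'(\ep,k)>0$. So it remains to verify (i).

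\medskip
\begin{proof}[Proof of Theorem~\ref{thmfixed}]
Let $s:=\lfloor n^\alpha\rfloor$. Choose $\sigma$ with $\alpha(1-2\sigma)>\alpha'$,
and an integer $m>1/(\alpha\sigma)$. For $0\le t\le m$, put
$T_t:=\lceil i(s/i)^{t/m}\rceil$. Then $T_0=i$, $T_m=s$ and
$$T_t^{1-\sigma}\ll T_{t+1}\ll T_t.$$
We work on the event where \eqref{local} holds and each $X'_{(i-T_t,i]}$ is
$T_t^{1-\sigma}$-regular on $Y_{(0,2n]}$. Its complement has probability
$O(n^2e^{-cs^{1-2\sigma}})$. All estimates below are uniform on this event, in $i$,
and for $j/n$ in any compact subset of $(0,2)$.

Apply Lemma~\ref{cut} with $x=X'_{(0,i-T_t]}$ and $x_1=x_2=X'_{(i-T_t,i]}$. Let
$\vartheta_t(j):=\vartheta((j-j')/T_t)$, where we take $j'=0$ for $t=0$. By
\eqref{taylor}, for $y=o(T_t)$,
\begin{equation}\label{support}
F(j+y)-F(j)\ge\vartheta_t(j)\,y-o(|y|)-2T_t^{1-\sigma}.
\end{equation}

We show by induction that $\vartheta_t(j)=\vartheta(j/i)+o(1)$. For $t=0$ this is
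the definition. Assume it for some $t<m$. Using \eqref{support} at both $j$ and
$j+y$, we obtain, for $y=o(T_t)$,
\begin{equation}\label{twosided}
F(j+y)-F(j)=\vartheta(j/i)\,y+o(|y|)+O(T_t^{1-\sigma}).
\end{equation}
Choose $y$ with $T_t^{1-\sigma}\ll y\ll T_{t+1}$. Compare \eqref{twosided} with
\eqref{support} for the index $t+1$, at both $y$ and $-y$. This gives
$\vartheta_{t+1}(j)=\vartheta(j/i)+o(1)$. The number of steps does not depend on
$n$, so the induction is complete.

For $t=m-1$, \eqref{twosided} reads $F(j+y)-F(j)=\vartheta(j/i)y+o(s)$ for
$|y|\le s$. Now add up such increments, and use \eqref{local} and $\ell=o(n)$. We
get (i) for any fixed $\ep$ and all large $n$. The total probability of the
excluded events is at most $e^{-n^{\alpha'}}$ for large $n$, and
Lemma~\ref{combi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrandom}(a)]
Here $V:=X'X''$ is an iid string of length $m:=n-\ell$, independent of $i$. Choose
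integers $r,T,t$ with
$$\ell\ll r\ll T\ll n,\qquad\sqrt{T\log n}\ll t\ll\ell.$$
This is possible because $\log n\ll\ell\ll n$. Let $Z'$ be a new iid string of
length $r$, and put
$$L_+:=L(X'Z'X'';Y_{(0,n]}),\qquad L_-:=L(X'_{(0,i-r]}X'';Y_{(0,n]}).$$
These have means $\mu(m\pm r,n)$. By concavity, the increments of $\mu(\cdot,n)$ at
distance $o(n)$ from $n$ lie between its difference quotients over
$[(1+\delta)n,(1+2\delta)n]$ and over $[(1-2\delta)n,(1-\delta)n]$. Let
$n\to\infty$ and then $\delta\to0$. Theorem~\ref{thmdiff} gives
\begin{equation}\label{mean}
\E(L_\pm-L_0)=\pm\theta_0r+o(r).
\end{equation}

With probability tending to one, \eqref{local} holds, $L_0=2\theta_0n-o(n)$, and
the following strings are $t$-regular on $Y_{(0,2n]}$: all factors of $V$ of length
$T$ or $T-r$, and $V_{(i-T,i]}Z'$. We work on this event.

Let $j$ be near-optimal. Let $j'$ be any optimal cut for $F(j)$ after
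$V_{(0,i-T]}$, and put $\theta(j):=\vartheta((j-j')/T)$. Lemma~\ref{cut} and
\eqref{taylor} give, uniformly in $j$,
\begin{align}
F(j+y)-F(j)&\ge\theta(j)\,y-o(\ell),\qquad|y|\le k\ell,\label{slope}\\
L_\pm-L_0&\ge\pm\eta(\theta(j))\,r-o(r).\label{gain}
\end{align}

Fix an optimal alignment of $V$ and $Y_{(0,n]}$, chosen without reference to $i$.
Let $j_0\le\cdots\le j_m$ be the cuts of $Y$ which it assigns to the prefixes of
$V$, and let $D_a:=D((j_a-j_{a-T})/T)$. Summing over the $a\in[T,m]$ in one residue
class modulo $T$, we have
$$L_0\le2T+\sum_a\left(g(T,j_a-j_{a-T})+t\right)\le2\theta_0n-T\sum_aD_a+o(n).$$
Adding over the classes gives $\sum_{a=T}^mD_a=o(n)$. So $D_i\to0$ in probability.
By \eqref{small}, and by \eqref{gain} with $j=j_i$ and $j'=j_{i-T}$, the negative
parts of the bounded variables $(L_\pm-L_0)/r\mp\theta_0$ tend to zero in
probability. By \eqref{mean}, so do the variables themselves.

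Now \eqref{gain} shows that $\eta(\theta(j))\to\theta_0=\eta(\theta_0)$ in
probability, uniformly over {\it all} near-optimal $j$. The slopes of $\eta$ are at
most $-1/k$, so also $\theta(j)\to\theta_0$ uniformly. By \eqref{slope}, condition
(i) holds with probability tending to one, for every fixed $\ep>0$ and
$s=\lceil\ep\ell\rceil$. So do (ii) and (iii), since $s\gg\log n$.
Lemma~\ref{combi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrandom}(b)]
Let $T:=K'\ell$, where $K'\ge2k$ is a fixed integer. Condition on the residue of
$i+\ell$ modulo $T$, and cut $X^*$ at the points of this class. This gives
$B\sim n/T$ pieces of length $T$ and two shorter end pieces. With probability
tending to one, the block overwrites the end of a full piece, and that piece is
uniformly distributed. Cut $Y_{(0,n]}$ along an optimal alignment with $X^*$,
chosen without reference to $i$. Let $Q$ be the law of a uniformly chosen full
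piece $S$ together with the piece $U$ facing it.

Lemma~\ref{count} applies with $\tau=T$. The only change is that we also sum over
the starting point of $U_1$, which adds $B^{-1}\log(n+1)=O(\log T)$ to its first
bound. Consider the pairs $(S,u)$ with $|u|\le T^2$ such that, for some factor $u'$
of $u$, one of
$$L(S;u'),\qquad L(S_{(0,T-\ell]};u'),\qquad L(1^\ell;u')$$
differs by more than $\ell^{2/3}$ from $g(T,|u'|)$, $g(T-\ell,|u'|)$,
$\min(\ell,|u'|/k)$, respectively. By Lemma~\ref{conc} and bounded differences,
these pairs have $\nu$-measure at most $e^{-\ell^{1/4}}$. So their $Q$-probability
tends to zero, as does $Q(|U|>T^2)$. It follows that
$$\mu(n,n)\le B\,\E_Qg(T,|U|)+o(n)\le2\theta_0n-BT\,\E_QD(|U|/T)+o(n).$$
By \eqref{small}, $\vartheta(|U|/T)\to\theta_0$ in probability. In particular,
$|U|\ge T/k\ge2\ell$ with probability tending to one.

Align the block with the last $y$ letters of $U$, where $y=2\ell$ if $k=2$ and
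$y=0$ otherwise. With probability tending to one,
$$\Lambda\le g(T,|U|)-g(T-\ell,|U|-y)-y/k+3\ell^{2/3}.$$
By \eqref{taylor}, if $K'$ is large enough, the right side is at most
$\theta_0(\ell+y)-y/k+\ep\ell=(c_k+\ep)\ell$ with probability tending to one.
\end{proof}

\end{document}
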